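# A short proof that the dual of the James tree space is asymptotically uniformly convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Girardi's theorem that $JT^*$, with its usual norm, is asymptotically uniformly convex. The proof rests on one elementary lemma, which glues two finitely supported vectors of $JT$ at quadratic cost. It shows that the moduli of $JT^*$ and of the predual $JT_*$ lie between $\sqrt{1+\varepsilon^2/5}-1$ and $\sqrt{1+\varepsilon^2}-1$. Both moduli therefore have the optimal power type 2, which answers a question of Perreau.

## 1. Introduction

The modulus of asymptotic convexity of an infinite-dimensional real Banach space $X$ is

$$
\bar\delta_X(\varepsilon)=\inf_{\|f\|=1}\bar\delta_X(\varepsilon,f),
\qquad
\bar\delta_X(\varepsilon,f)=\sup_{Y}\ \inf_{g\in Y,\ \|g\|=1}\ \bigl(\|f+\varepsilon g\|-1\bigr),
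$$

where $Y$ runs over the closed finite-codimensional subspaces of $X$. The space is *asymptotically uniformly convex* (AUC) if $\bar\delta_X(\varepsilon)>0$ for all $\varepsilon\in(0,1]$.

**Previous results.** Let $JT$ be the James tree space [3]. Schachermayer [7] proved that $JT^*$ has the Kadec–Klee property. Girardi [2, Theorems 3 and 5] proved that $\bar\delta_{JT_*}(\varepsilon)\ge k\varepsilon^3$ for some $k>0$, and that $JT^*$ is AUC, with no rate stated. Her proof for $JT^*$ is the only one I know. It uses:

- the Lindenstrauss–Stegall isometry $JT^*/JT_*=\ell_2(\Gamma)$, where $\Gamma$ is the set of branches [4];
- two quantitative lemmas on the dual norm, quoted from [7, Lemmas 3.8 and 3.11];
- a case distinction on the norm in the quotient, with a system of seven auxiliary parameters.

Perreau [6, Question 5] asked whether the exponent 3 for $JT_*$ can be improved, and what exponent holds for $JT^*$. He expected the exponent 2. Quadratic estimates for the weaker *midpoint* modulus were recently obtained in [5] for countably branching analogues, which are not AUC.

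**Theorem.** *For $0<\varepsilon\le 1$,*

$$
\frac{\varepsilon^2}{11}\ \le\ \sqrt{1+\frac{\varepsilon^2}{5}}-1\ \le\ \bar\delta_{JT^*}(\varepsilon)\ \le\ \bar\delta_{JT_*}(\varepsilon)\ \le\ \sqrt{1+\varepsilon^2}-1 .
$$

*In particular, $JT^*$ and $JT_*$ are asymptotically uniformly convex.*

**What is new.** The proof is new and, to my knowledge, so is the quadratic lower bound for both spaces. We bound $\|f+\varepsilon g\|$ from below by evaluating at an explicit finitely supported vector. Schachermayer's lemmas, the quotient norm, the case distinction and the system of parameters are not needed.

The argument is in Sections 3 and 4. The only structural fact it uses about $JT^*$ is classical: segments and branches span a dense subspace. This is part of the Lindenstrauss–Stegall theorem on which [2] also relies. The appendix gives a short proof of it, so that nothing about $JT$ is assumed beyond its definition.

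Related ideas appear in [5], which exploits the nesting of segments that end at a common node and also perturbs test vectors at quadratic cost. No result of [5] is used here.

## 2. Notation

Let $T$ be the binary tree, with root $o$ and tree order $\le$. Let $|t|$ be the level of the node $t$, and let $L_n=\{t:|t|=n\}$. A *segment* is a set $[s,u]=\{r:s\le r\le u\}$ with $s\le u$.

Let $c_{00}$ be the space of finitely supported real functions on $T$, with unit vectors $e_t$. For $x\in c_{00}$ and $A\subset T$, write $x(A)=\sum_{t\in A}x(t)$. The space $JT$ is the completion of $c_{00}$ under the norm

$$
\|x\|^2=\sup\Bigl\{\sum_{i=1}^m x(S_i)^2:\ S_1,\dots,S_m\text{ disjoint segments}\Bigr\}.
$$

Its predual $JT_*$ is the closed span in $JT^*$ of the coordinate functionals $e_t^*$.

Let $x_t$ be the restriction of $x$ to $\{u:u\ge t\}$, and let $x_{\ge n}$ be its restriction to $\{u:|u|\ge n\}$. A segment meets each of these sets in a segment or not at all, and the sets $\{u:u\ge t\}$, $t\in L_n$, are disjoint. Hence

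$$
\sum_{t\in L_n}\|x_t\|^2=\|x_{\ge n}\|^2\le\|x\|^2. \tag{1}
$$

A *path* is either a segment $[o,u]$ or a *branch*, that is, a maximal chain in $T$. Each path $P$ defines a norm-one functional by $P^*(x)=x(P)$. Let $E$ be the linear span of these functionals. It contains every $e_t^*$.

**Fact** (Lindenstrauss–Stegall [4]; proved in the appendix). *$E$ is norm dense in $JT^*$.*

For a branch $B$, let $B(n)$ be its node on level $n$, and put

$$
\lambda_B(g)=\lim_{n\to\infty}g(e_{B(n)}).
$$

The limit exists when $g=P^*$, since the sequence is then eventually constant. As $\|e_t\|=1$, the Fact shows that it exists for every $g\in JT^*$ and defines a bounded functional $\lambda_B$ on $JT^*$.

## 3. The gluing lemma

Suppose that $x$ lives before level $N$ and $y$ lives after it. Segments crossing level $N$ produce cross terms in $\|x+y\|^2$. We remove these terms by shifting the partial sums of $y$ into suitable intervals.

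**Lemma.** *Let $N<M$. Let $x\in c_{00}$ be supported on levels less than $N$, and let $y\in c_{00}$ be supported on levels strictly between $N$ and $M$. For each $t\in L_N$, fix a node $t'\in L_M$ with $t'>t$. Then there is a vector*

$$
z=y+\sum_{t\in L_N}(c_te_t+d_te_{t'})
$$

*such that $z([t,t'])=0$ for all $t\in L_N$, and*

$$
\|x+z\|^2\le\|x\|^2+5\|y\|^2 .
$$

**Proof.** *Construction.* Fix $t\in L_N$ and put $w_t=\sqrt2\,\|y_t\|$. For $s\le t$, consider the real interval

$$
I_{s,t}=\operatorname{conv}\{-x([r,t]):\ s\le r\le t\}.
$$

These intervals increase from $I_{t,t}=\{0\}$ as $s$ moves towards the root. Take the largest one of length at most $w_t$. Enlarge it to a closed interval $J_t$ of length $w_t$, staying inside the next larger one if there is one. Then

$$
0\in J_t,\qquad\text{and for each } s\le t,\quad I_{s,t}\subset J_t\ \text{ or }\ J_t\subset I_{s,t}. \tag{2}
$$

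For $u,v\ge t$, the sets $[t,u]\setminus[t,v]$ and $[t,v]\setminus[t,u]$ are disjoint, and each is a segment or empty. By Cauchy–Schwarz, $|y([t,u])-y([t,v])|\le w_t$. So we can choose $c_t$ such that $c_t+y([t,u])\in J_t$ for all $u\ge t$.

Put $d_t=-c_t-y([t,t'])$. For $u\ge t$, the sum $z([t,u])$ equals $0$ if $u\ge t'$, and equals $c_t+y([t,u])$ otherwise. Thus $z([t,t'])=0$, and

$$
z([t,u])\in J_t\qquad\text{for all }u\ge t. \tag{3}
$$

*Estimate.* Let $S=[s,u]$ be a segment, and put $\sigma=(x+z)(S)$.

(a) Suppose that $S$ contains some $t\in L_N$. Then $\sigma=x([s,t])+z([t,u])$, and we use (2) and (3).

- If $I_{s,t}\subset J_t$, then $\sigma$ is a difference of two points of $J_t$. So $|\sigma|\le w_t$.
- If $J_t\subset I_{s,t}$, then $\sigma$ is a convex combination of the numbers $x([s,t])-x([r,t])$, $s\le r\le t$. So $|\sigma|\le|x(S')|$ for some $S'=[s,t]\setminus[r,t]$, which is a subsegment of $S$ or empty.

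(b) Suppose that $S$ misses $L_N$ but contains some $t'$. Then $s>t$, and $\sigma=z([t,u])-z([t,s^-])$, where $s^-$ is the parent of $s$. By (3), $|\sigma|\le w_t$.

(c) Otherwise $S$ lies on one side of level $N$ and contains no $t'$. Then $\sigma=x(S)$ or $\sigma=y(S)$.

Now sum $\sigma^2$ over a family of disjoint segments. The terms bounded using $x$ contribute at most $\|x\|^2$, and those bounded using $y$ contribute at most $\|y\|^2$. Each bound $w_t$ is used at most twice, once for a segment containing $t$ and once for a segment containing $t'$. By (1),

$$
\|x+z\|^2\le\|x\|^2+\|y\|^2+2\sum_{t\in L_N}w_t^2\le\|x\|^2+5\|y\|^2. \qquad\blacksquare
$$

## 4. Proof of the theorem

Put $R=\sqrt{1+\varepsilon^2/5}$. We show that $\bar\delta_{JT^*}(\varepsilon,f)\ge R-1$ whenever $\|f\|=1$. The left side is a 1-Lipschitz function of $f$. By the Fact, we may therefore assume that $f$ is a linear combination of the functionals of finitely many distinct paths.

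Fix $\theta\in(0,1)$ and choose $x\in c_{00}$ with $\|x\|=1$ and $f(x)>\theta$. Choose $N$ so large that the support of $x$ and the finite paths occurring in $f$ lie on levels less than $N$, and the branches occurring in $f$ meet $L_N$ in distinct nodes. For each $t\in L_N$ choose a branch $B_t$ through $t$, taking the one that occurs in $f$ if there is one. The subspace

$$
Y=\{g\in JT^*:\ g(e_s)=0\text{ for }|s|\le N,\quad \lambda_{B_t}(g)=0\text{ for }t\in L_N\}
$$

is closed and has finite codimension.

Let $g\in Y$ with $\|g\|=1$. Since $g$ vanishes on levels at most $N$, (1) gives a vector $y\in c_{00}$, supported on levels greater than $N$, with

$$
\|y\|\le\varepsilon/5,\qquad g(y)>\theta\varepsilon/5 .
$$

For any $M$ beyond the support of $y$, apply the Lemma with $t'=B_t(M)$. It gives $z$ with $\|x+z\|\le R$. In particular $|d_t|\le R$, since $d_t$ is a coordinate of $x+z$.

The vector $z$ vanishes on levels less than $N$, and $z(B_t)=z([t,t'])=0$ for all $t\in L_N$. So $f(z)=0$. Also $g(x)=0$, and $g(e_t)=0$ for $t\in L_N$. Therefore

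$$
\begin{aligned}
R\,\|f+\varepsilon g\|\ \ge\ (f+\varepsilon g)(x+z)
&=f(x)+\varepsilon g(y)+\varepsilon\sum_{t\in L_N}d_t\,g(e_{B_t(M)})\\
&\ge\theta R^2-\varepsilon R\sum_{t\in L_N}|g(e_{B_t(M)})| .
\end{aligned}
$$

The last sum tends to $0$ as $M\to\infty$, because $g\in Y$. Hence $\|f+\varepsilon g\|\ge\theta R$ for every unit vector $g\in Y$, and so $\bar\delta_{JT^*}(\varepsilon,f)\ge\theta R-1$. Letting $\theta\to1$ gives

$$
\bar\delta_{JT^*}(\varepsilon)\ge R-1=\frac{\varepsilon^2}{5(R+1)}\ge\frac{\varepsilon^2}{11}.
$$

This proves that $JT^*$ is AUC.

*The remaining inequalities.* If $Z$ is a closed infinite-dimensional subspace of $X$, then $\bar\delta_X\le\bar\delta_Z$, as one sees by replacing $Y$ with $Y\cap Z$. So $\bar\delta_{JT^*}\le\bar\delta_{JT_*}$.

Let $(t_n)$ be an infinite sequence of pairwise incomparable nodes. For finitely supported $a=(a_n)$ we have $\|\sum a_ne_{t_n}^*\|=\|a\|_2$. Here "$\le$" holds because the norm of $JT$ dominates that of $\ell_2(T)$, and "$\ge$" follows by evaluating at $\sum a_ne_{t_n}$, which has norm $\|a\|_2$. Thus $JT_*$ contains $\ell_2$ isometrically, and

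$$
\bar\delta_{JT_*}(\varepsilon)\le\bar\delta_{\ell_2}(\varepsilon)=\sqrt{1+\varepsilon^2}-1. \qquad\blacksquare
$$

## Appendix. Proof of the classical density fact

The Fact is due to Lindenstrauss and Stegall [4]. Another proof, through the theorems of Amemiya–Ito and Odell–Rosenthal, is in [1, Section 3]. Here is a direct argument.

Let $K$ be the set of paths. These are exactly the downward closed chains containing $o$, so $K$ is a compact subset of $\{0,1\}^T$. Each $z\in c_{00}$ defines a continuous function on $K$ by $\hat z(P)=z(P)$. Let $Z_n$ be the space of all $z\in c_{00}$ supported on levels at least $n$.

Fix $f\in JT^*$ with $\|f\|=1$, and fix $\eta>0$.

*Step 1: the tail of $f$ is close to a measure on $K$.* Choose $x\in c_{00}$ with $\|x\|=1$ and $f(x)>1-\eta^2/2$. Choose $N$ so that $x$ is supported on levels less than $N$.

Let $z\in Z_N$. If a segment $S=[s,u]$ has $x(S)z(S)\ne0$, then $|s|<N\le|u|$. So $S$ meets $L_N$, and $z(S)=\hat z([o,u])$. A disjoint family contains at most $2^N$ such segments, and $|x(S)|\le1$. Hence

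$$
\|x+z\|^2\le1+\|z\|^2+2^{N+1}\|\hat z\|_\infty .
$$

Using $\sqrt{1+a}\le 1+a/2$, we get

$$
f(z)\le\|x+z\|-f(x)\le\tfrac12\eta^2+\tfrac12\|z\|^2+2^N\|\hat z\|_\infty .
$$

Thus $f(z)\le\eta\|z\|+2^N\|\hat z\|_\infty$ when $\|z\|=\eta$, and by homogeneity for all $z\in Z_N$.

By Hahn–Banach, the functional $(z,\hat z)\mapsto f(z)$ extends with norm at most one to $JT\oplus C(K)$, normed by $\eta\|\cdot\|+2^N\|\cdot\|_\infty$. The Riesz representation theorem then gives a finite signed measure $\mu$ on $K$ with

$$
\Bigl|f(z)-\int\hat z\,d\mu\Bigr|\le\eta\|z\|\qquad(z\in Z_N). \tag{4}
$$

*Step 2: only the point masses matter.* Split $\mu$ into point masses $a_i$ at paths $P_i$, with $\sum|a_i|<\infty$, and a measure $\nu$ without point masses. Put $f_0=\sum a_iP_i^*\in\overline E$, and let $K_t=\{P\in K:t\in P\}$.

For $z\in Z_n$, the function $\hat z$ vanishes outside $\bigcup_{t\in L_n}K_t$, and $|\hat z|\le\|z_t\|$ on $K_t$ for $t\in L_n$. By Cauchy–Schwarz and (1),

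$$
\Bigl|\int\hat z\,d\nu\Bigr|\le\|z\|\Bigl(\sum_{t\in L_n}|\nu|(K_t)^2\Bigr)^{1/2}. \tag{5}
$$

The sum in (5) is the $|\nu|\times|\nu|$-measure of the set of pairs of paths that share a node on level $n$. These sets decrease to a subset of the diagonal, which is null by Fubini's theorem because $\nu$ has no point masses. So the sum tends to $0$.

By (4) and (5), there is $n\ge N$ such that $h=f-f_0$ satisfies $|h(z)|\le2\eta\|z\|$ on $Z_n$. Put $f_1=\sum_{|s|<n}h(e_s)e_s^*\in E$. For every $v\in c_{00}$, (1) gives

$$
|(f-f_0-f_1)(v)|=|h(v_{\ge n})|\le2\eta\|v\| .
$$

So $f$ is within $2\eta$ of $\overline E$. Since $\eta$ was arbitrary, $f\in\overline E$. $\blacksquare$
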